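\documentclass{amsart}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\T}{{\rm T}}
\newcommand{\G}{{\sf G}}
\newcommand{\E}{{\sf E}}
\newcommand{\Cat}[1]{{\sf CAT}(#1)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\newcommand{\fr}{\hfill$\blacksquare$}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textsc{Step #1}}}

\title[Right derivatives of gradient flows on $\Cat\kappa$-spaces]{A short proof of the differential formulation of gradient flows on $\Cat\kappa$-spaces}
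\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gigli and Nobili proved that, on a locally $\Cat\kappa$-space, the gradient flow of a semiconvex and lower semicontinuous functional $\E$ has a right derivative at every positive time, that this derivative is the element of minimal norm in $-\partial^-\E$, and that the minimal norm equals the slope.

We give a short proof of their theorem in the same generality. The difference quotients are shown to be Cauchy by comparing them with a single direction of almost steepest descent. The proof uses neither weak convergence nor the $\Cat0$ geometry of tangent cones, and it does not rely on the existence theorem or on the energy identity for the flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a Hilbert space, the gradient flow $(y_t)$ of a convex and lower semicontinuous functional $\E$ is right differentiable at all positive times, and
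\begin{equation}\label{eq:goal}
y_t'^+\text{ is the element of minimal norm in }-\partial^-\E(y_t)\qquad\forall t>0,
\end{equation}
see \cite{Brezis73}. On a metric space the flow is described through distances alone, for instance by the Evolution Variational Inequality (\cite{AGS08}, \cite{MS20}). Flows have been constructed on $\Cat0$-spaces in \cite{Jost98}, \cite{Mayer98} and on $\Cat1$-spaces in \cite{OP17} (see \cite{Laschos26} for recent developments).

These spaces have tangent cones, so one can ask whether \eqref{eq:goal} survives. For locally Lipschitz functionals this was settled by Lytchak \cite{Lyt05}, following Perelman and Petrunin \cite{PP95}. Related results under additional assumptions on the space are in \cite{FNS06} and \cite{CKK19}. The general case of a semiconvex and lower semicontinuous functional on a locally $\Cat\kappa$-space is the main theorem of Gigli and Nobili \cite[Theorem 3.10]{GN21}. It underlies their definition of the Laplacian of a $\Cat0$-valued map, which appears in recent work on the harmonic map heat flow \cite{LSSW26}.

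\bigskip

The proof in \cite{GN21}, the only one we know in this generality, follows the Hilbertian pattern. One extracts a weak limit of the difference quotients, identifies it, and then upgrades the convergence. In the metric setting this requires:
\begin{itemize}
\item[i)] Nikolaev's theorem that tangent cones are $\Cat0$;
\item[ii)] the theory of weak convergence in $\Cat0$-spaces: sequential compactness, semicontinuity of convex functions and of the scalar product, and the Kadec--Klee property;
\item[iii)] the concavity of the scalar product, the convexity of $-\partial^-\E(y)$ and the metric projection onto this set;
\item[iv)] the existence of the flow, its sharp energy identity and the monotonicity of the slope along it.
\end{itemize}
The purpose of this note is to prove the theorem, restated as Theorem \ref{thm:main}, with none of these tools. The proof rests on the following observation:

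\bigskip

\begin{quote}
any one direction of almost steepest descent is close to \emph{all} the difference quotients with small time step, and therefore these are close to each other.
\end{quote}

\bigskip

Indeed, let $S$ be the slope at the starting point, $v_h$ the difference quotients, and $w$ the velocity of a geodesic of speed $S$ along which $\E$ decreases at rate at least $S(S-\eps)$. The Evolution Variational Inequality gives $|v_h|\le S+o(1)$ and $\la v_h,w\ra\ge S(S-\eps)-o(1)$, whence
\[
\sfd^2(v_h,w)=|v_h|^2+|w|^2-2\la v_h,w\ra\le 2S\eps+o(1).
\]
The tangent cone is complete by definition, so $(v_h)$ converges. The same line shows that the element of minimal norm is unique.

The geometric input consists of two textbook facts: the squared distance is convex on small balls, and it obeys the first variation formula. If the existence of the flow is taken for granted, as in \cite{GN21}, nothing else is needed. We avoid the existence theorem too, by applying the same observation to one step of the implicit Euler scheme. For this we quote Ekeland's variational principle.

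\bigskip

Several ingredients are not new. The two estimates on $v_h$ are in substance those of Steps 1 and 2 in the proof of \cite[Theorem 3.10]{GN21}, although we derive them more directly. That directions of almost steepest descent cluster together is the basis of the construction of the gradient in Alexandrov geometry (\cite{PP95}, \cite{Lyt05}, \cite{AKP19}). There it comes from the concavity of the differential of a locally Lipschitz function, whereas we use no differential. The inequality for the Euler step is that of \cite[Lemma 3.1]{OP17}, and the use of Ekeland points in place of minimizers is borrowed from \cite{MS20}. Our contribution is the criterion in Proposition \ref{prop:cauchy} and the reduction of the whole theorem to it.

\section{First order calculus on $\Cat\kappa$-spaces}

\subsection{Small balls}
Geodesics are minimizing and have constant speed. Let $D_\kappa$ be the diameter of the model surface of curvature $\kappa\in\R$. A $\Cat\kappa$-space is a complete geodesic space whose triangles of perimeter less than $2D_\kappa$ are at least as thin as their comparison triangles in that surface, see \cite[Chapter II.1]{BH99}. Throughout, $(\Y,\sfd)$ is \emph{locally $\Cat\kappa$}: it is complete and geodesic, and each of its points has a neighbourhood that is $\Cat\kappa$ for the induced distance.

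We call a closed ball $U$ of radius $r\in(0,D_\kappa/4)$ \emph{small} if the concentric closed ball of radius $2r$ lies in a $\Cat\kappa$ subset of $\Y$. A small ball \emph{around} $y$ is one having $y$ in its interior. Every ball centred at $y$ with sufficiently small radius is of this kind. Two points $y,x$ of a small ball $U$ are joined by exactly one geodesic $\G_y^x\colon[0,1]\to\Y$, and this geodesic stays in $U$ (\cite[Proposition II.1.4]{BH99}). In the model surface, the squared distance from a point is convex on balls of radius less than $D_\kappa/2$ centred at that point. Triangle comparison therefore gives
\begin{equation}\label{eq:conv}
\sfd^2\big((\G_y^x)_s,z\big)\le(1-s)\sfd^2(y,z)+s\,\sfd^2(x,z)\qquad\forall x,y,z\in U,\ s\in[0,1].
\end{equation}

\subsection{Tangent cone and first variation}
For geodesics $\gamma,\eta$ issuing from $y$ put $\sfd_y(\gamma,\eta):=\lim_{s\downarrow0}\sfd(\gamma_s,\eta_s)/s$. The \emph{tangent cone} $(\T_y\Y,\sfd_y)$ is obtained by identifying geodesics at distance zero and taking the completion. We write $\gamma_0'$ for the class of $\gamma$ and $0_y$ for that of the constant geodesic. For $y,z$ in a small ball we abbreviate $\log_yz:=(\G_y^z)'_0$. Linear reparametrization of geodesics defines multiplication by $\alpha\ge0$. Norm and scalar product are defined by
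\begin{equation}\label{eq:cos}
|v|_y:=\sfd_y(v,0_y),\qquad\qquad\sfd_y^2(v,w)=|v|_y^2+|w|_y^2-2\la v,w\ra_y .
\end{equation}
Thus the scalar product is symmetric and continuous, and $|\log_yz|_y=\sfd(y,z)$. For nonconstant geodesics, $\la\gamma'_0,\eta'_0\ra_y$ is the product of the two speeds and of the cosine of the Alexandrov angle (see \cite[Chapter II.3]{BH99}). By density,
\begin{equation}\label{eq:cs}
|\alpha w|_y=\alpha|w|_y,\qquad\la v,\alpha w\ra_y=\alpha\la v,w\ra_y,\qquad|\la v,w\ra_y|\le|v|_y|w|_y
\end{equation}
for all $v,w\in\T_y\Y$ and $\alpha\ge0$.

On a small ball $U$, the first variation formula (\cite[Corollary II.3.6]{BH99}, see also \cite[Section 2.2]{OP17}) reads
\begin{equation}\label{eq:fv}
\lim_{s\downarrow0}\frac{\sfd^2\big((\G_y^x)_s,z\big)-\sfd^2(y,z)}{2s}=-\la\log_yx,\log_yz\ra_y\qquad\forall x,y,z\in U.
\end{equation}
Inserting \eqref{eq:conv} in \eqref{eq:fv} we obtain
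\begin{equation}\label{eq:tan}
\la\log_yx,\log_yz\ra_y\ge\frac{\sfd^2(y,z)-\sfd^2(x,z)}2\qquad\forall x,y,z\in U.
\end{equation}

\section{Gradient flows and their right derivatives}

\subsection{Metric notions}
From now on $\E\colon\Y\to\R\cup\{+\infty\}$ is lower semicontinuous and $\lambda$-convex for some $\lambda\in\R$. The latter means that every geodesic $\gamma\colon[0,1]\to\Y$ satisfies
\[
\E(\gamma_s)\le(1-s)\E(\gamma_0)+s\E(\gamma_1)-\frac\lambda2s(1-s)\sfd^2(\gamma_0,\gamma_1)\qquad\forall s\in[0,1].
\]
We assume that $D(\E):=\{\E<\infty\}$ is not empty, since otherwise all the statements below are trivial. The \emph{slope} at $y\in D(\E)$ is
\[
|\partial^-\E|(y):=\limsup_{z\to y}\frac{(\E(y)-\E(z))^+}{\sfd(y,z)}.
\]
It is set to $+\infty$ outside $D(\E)$, and $D(|\partial^-\E|)$ is the set where it is finite. It is convenient to write
\[
\Phi_y(z):=\E(y)-\E(z)+\frac\lambda2\sfd^2(y,z)\in\R\cup\{+\infty\}\qquad\text{for }y\in\Y,\ z\in D(\E).
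\]
This quantity is lower semicontinuous in $y$.

\begin{definition}[Gradient flow trajectory]\label{def:gf}
A gradient flow trajectory starting from $y$ is a continuous curve $[0,\infty)\ni t\mapsto y_t\in\Y$ with $y_0=y$, locally absolutely continuous on $(0,\infty)$, such that for every $z\in D(\E)$
\begin{equation}\label{eq:evi}
\frac{\d}{\d t}\frac{\sfd^2(y_t,z)}2\le-\Phi_{y_t}(z)\qquad\text{for a.e. }t>0.\tag{EVI}
\end{equation}
\end{definition}

This is one of the three equivalent definitions adopted in \cite{GN21}. It forces $y_t\in D(\E)$ for a.e.\ $t$, hence $y_t\in\overline{D(\E)}$ for every $t$. We need just one further property of trajectories. It is well known (see \cite[Theorem 3.5]{MS20}), and we include the argument.

\begin{lemma}[Contraction]\label{le:contr}
Every gradient flow trajectory satisfies
\[
\sfd(y_t,y_{t+h})\le e^{-\lambda(t-s)}\sfd(y_s,y_{s+h})\qquad\text{for }0<s<t,\ h>0.
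\]
\end{lemma}
\begin{proof}
The function $F(r,s):=\frac12\sfd^2(y_r,y_s)$ is continuous and lies in $W^{1,1}_{\rm loc}((0,\infty)^2)$. Add \eqref{eq:evi} at time $r$ with $z=y_s$ to \eqref{eq:evi} at time $s$ with $z=y_r$. The energies cancel, and by Fubini's theorem $\partial_rF+\partial_sF\le-2\lambda F$ a.e. Hence the continuous function $e^{\lambda(r+s)}F(r,s)$ has nonpositive distributional derivative in the direction $(1,1)$, so it is nonincreasing in that direction.
\end{proof}

\subsection{The minus-subdifferential}
The following notion is \cite[Definition 3.6]{GN21}.

\begin{definition}[Minus-subdifferential]
Let $y\in D(\E)$. A vector $v\in\T_y\Y$ belongs to $-\partial^-\E(y)$ if for every $z\in D(\E)$ there is a geodesic $\gamma\colon[0,1]\to\Y$ from $y$ to $z$ with $\la v,\gamma'_0\ra_y\ge\Phi_y(z)$. For $y\notin D(\E)$ we put $-\partial^-\E(y):=\emptyset$. Finally, $D(-\partial^-\E):=\{y:-\partial^-\E(y)\ne\emptyset\}$.
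\end{definition}

As usual, convexity allows both this set and the slope to be read off any neighbourhood of $y$. For a geodesic $\gamma$ from $y\in D(\E)$ to $z\in D(\E)$, the $\lambda$-convexity inequality can be rewritten as
\begin{equation}\label{eq:star}
\Phi_y(\gamma_s)\ge s\,\Phi_y(z)\qquad\forall s\in[0,1].
\end{equation}
Let $U$ be a small ball around $y$. For small $s$ we have $\gamma_s\in U\cap D(\E)$, $\log_y\gamma_s=s\gamma_0'$ and $\sfd(y,\gamma_s)=s\,\sfd(y,z)$. Hence, for $v\in\T_y\Y$ and $L\in[0,\infty)$,
\begin{align}
v\in-\partial^-\E(y)\quad&\Longleftrightarrow\quad\Phi_y(z)\le\la v,\log_yz\ra_y&&\forall z\in U\cap D(\E),\label{eq:sub}\\
|\partial^-\E|(y)\le L\quad&\Longleftrightarrow\quad\Phi_y(z)\le L\,\sfd(y,z)&&\forall z\in U\cap D(\E).\label{eq:slope}
\end{align}
Indeed, `$\Leftarrow$' in \eqref{eq:sub} and `$\Rightarrow$' in \eqref{eq:slope} follow on dividing \eqref{eq:star} by $s$ and letting $s\downarrow0$. The other two implications are immediate from the definitions. Together with \eqref{eq:cs}, these equivalences give
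\begin{equation}\label{eq:lower}
|\partial^-\E|(y)\le|v|_y\qquad\forall v\in-\partial^-\E(y).
\end{equation}

The next statement is the core of the note.

\begin{proposition}[A convergence criterion]\label{prop:cauchy}
Let $y\in D(|\partial^-\E|)$, put $S:=|\partial^-\E|(y)$ and let $U$ be a small ball around $y$. Suppose that the vectors $v_h\in\T_y\Y$, defined for small $h>0$, satisfy
\begin{align}
\liminf_{h\downarrow0}\,\la v_h,\log_yz\ra_y&\ge\Phi_y(z)\qquad\forall z\in U\cap D(\E),\label{eq:A}\tag{A}\\
\limsup_{h\downarrow0}\,|v_h|_y&\le S.\label{eq:B}\tag{B}
\end{align}
Then $(v_h)$ converges in $\T_y\Y$ as $h\downarrow0$. Its limit has norm $S$ and is the unique element of minimal norm in $-\partial^-\E(y)$.
\end{proposition}
\begin{proof}
If $S=0$, then $v_h\to0_y$ by \eqref{eq:B}, and $0_y\in-\partial^-\E(y)$ by \eqref{eq:A} and \eqref{eq:sub}. So let $S>0$ and $\eps\in(0,S)$. By \eqref{eq:slope} there is $z\in U\cap D(\E)$ with $\Phi_y(z)>(S-\eps)\sfd(y,z)$, and necessarily $z\neq y$. The vector $w_\eps:=\frac S{\sfd(y,z)}\log_yz$ has norm $S$, so \eqref{eq:cos}, \eqref{eq:A} and \eqref{eq:B} give
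\begin{equation}\label{eq:key}
\limsup_{h\downarrow0}\sfd_y^2(v_h,w_\eps)\le S^2+S^2-2S(S-\eps)=2S\eps.
\end{equation}
Thus $\limsup_{h,k\downarrow0}\sfd_y(v_h,v_k)\le2\sqrt{2S\eps}$ for every $\eps$, and by completeness $(v_h)$ has a limit $v$. By \eqref{eq:A} and \eqref{eq:sub} we have $v\in-\partial^-\E(y)$. By \eqref{eq:B} and \eqref{eq:lower} its norm equals $S$ and is minimal.

If $\tilde v\in-\partial^-\E(y)$ also has norm $S$, the constant family $\tilde v$ satisfies \eqref{eq:A} and \eqref{eq:B}, hence \eqref{eq:key} with the same $w_\eps$. Therefore $\sfd_y(v,\tilde v)\le2\sqrt{2S\eps}$ for every $\eps$, i.e.\ $\tilde v=v$.
\end{proof}

\subsection{Right derivatives}
In the last step of the proof below we use Ekeland's principle \cite{Ekeland74} in the following form. Let $F$ be lower semicontinuous and bounded below on a complete metric space, let $F(y)<\infty$ and $\eps>0$. Then there is a point $x$ with $F(x)\le F(y)$ and $F(x)\le F(x')+\eps\,\sfd(x,x')$ for all $x'$.

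\begin{theorem}[Gigli--Nobili]\label{thm:main}
Let $\Y$ be locally $\Cat\kappa$ and let $\E\colon\Y\to\R\cup\{+\infty\}$ be lower semicontinuous and $\lambda$-convex, with $\kappa,\lambda\in\R$.
\begin{itemize}
\item[$(i)$] Let $(y_t)$ be a gradient flow trajectory starting from $y\in\overline{D(\E)}$. For every $t>0$ the set $-\partial^-\E(y_t)$ has a unique element of minimal norm, and $\frac1h\log_{y_t}y_{t+h}$ converges to it in $(\T_{y_t}\Y,\sfd_{y_t})$ as $h\downarrow0$. This also holds at $t=0$ if and only if $y\in D(|\partial^-\E|)$.
\item[$(ii)$] With the convention $\min\emptyset=+\infty$, we have
\begin{equation}\label{eq:min}
|\partial^-\E|(y)=\min_{v\in-\partial^-\E(y)}|v|_y\qquad\forall y\in\Y.
\end{equation}
Moreover $D(-\partial^-\E)=D(|\partial^-\E|)$, and this set is dense in $D(\E)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $(y_t)$ be as in $(i)$, let $U$ be a small ball around $y$, and put $v_h:=\frac1h\log_yy_h$ for small $h>0$.

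\step1 We claim that \eqref{eq:A} holds, whether or not the energy and the slope are finite at $y$. Fix $z\in U\cap D(\E)$ and a real number $c<\Phi_y(z)$. By lower semicontinuity, $\Phi_{y_t}(z)>c$ for small $t$. Using \eqref{eq:tan} and integrating \eqref{eq:evi}, for small $h$ we get
\[
\la v_h,\log_yz\ra_y\ge\frac{\sfd^2(y,z)-\sfd^2(y_h,z)}{2h}\ge c,
\]
which proves the claim. As a consequence,
\begin{equation}\label{eq:speed}
|\partial^-\E|(y)\le L:=\liminf_{h\downarrow0}\frac{\sfd(y,y_h)}h .
\end{equation}
Indeed, if $L<\infty$, then \eqref{eq:A} and \eqref{eq:cs} give $\Phi_y(z)\le L\,\sfd(y,z)$ on the nonempty set $U\cap D(\E)$. Thus $y\in D(\E)$ and \eqref{eq:slope} applies. In particular, $(v_h)$ can converge only if $y\in D(|\partial^-\E|)$.

\step2 Assume that $S:=|\partial^-\E|(y)<\infty$. We claim that \eqref{eq:B} holds. By \eqref{eq:slope},
\begin{equation}\label{eq:back}
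-\Phi_x(y)=\Phi_y(x)-\lambda\sfd^2(x,y)\le\big(S+|\lambda|\sfd(x,y)\big)\sfd(x,y)\qquad\forall x\in U\cap D(\E).
\end{equation}
Put $f(t):=\sfd(y_t,y)$. Then \eqref{eq:evi} with $z=y$ gives $ff'\le(S+|\lambda|f)f$ for a.e.\ small $t$. Since $f'=0$ a.e.\ on $\{f=0\}$, we get $f'\le S+|\lambda|f$ for a.e.\ small $t$. Hence $|v_h|_y=f(h)/h\le S+|\lambda|\max_{[0,h]}f$, and \eqref{eq:B} follows. Proposition \ref{prop:cauchy} now gives $(i)$ at $t=0$.

\step3 Let $t>0$. By absolute continuity there is $s\in(0,t)$ such that $\sfd(y_s,y_{s+h})=O(h)$ as $h\downarrow0$. Lemma \ref{le:contr} then gives $\sfd(y_t,y_{t+h})=O(h)$. The curve $h\mapsto y_{t+h}$ is a gradient flow trajectory starting from $y_t\in\overline{D(\E)}$, so \eqref{eq:speed} shows that $y_t\in D(|\partial^-\E|)$. Applying Steps 1 and 2 to this curve completes the proof of $(i)$.

\step4 We turn to $(ii)$. Where the slope is infinite, $-\partial^-\E$ is empty by \eqref{eq:lower}. In view of Proposition \ref{prop:cauchy}, it remains to show that $D(|\partial^-\E|)$ is dense in $D(\E)$ and that at each of its points some family satisfies \eqref{eq:A} and \eqref{eq:B}. If the existence of trajectories is granted, both facts are contained in Steps 1--3. We now obtain them without it.

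Let $y\in D(\E)$. By lower semicontinuity, $\E$ is bounded below on some small ball $U$ around $y$. For $h>0$, Ekeland's principle applied to $F_h:=\E+\frac1{2h}\sfd^2(\cdot,y)$ on $U$ gives $x_h\in U$ with
\begin{equation}\label{eq:eke}
F_h(x_h)\le\E(y),\qquad\qquad F_h(x_h)\le F_h(x)+h\,\sfd(x_h,x)\quad\forall x\in U.
\end{equation}
The first inequality shows that $x_h\in D(\E)$ and $\sfd^2(x_h,y)\le2h(\E(y)-\inf_U\E)\to0$. In the second, take $x=(\G_{x_h}^z)_s$ with $z\in U\cap D(\E)$, divide by $s$ and let $s\downarrow0$. By \eqref{eq:star} and \eqref{eq:fv} we obtain
\begin{equation}\label{eq:euler}
\Phi_{x_h}(z)\le-\frac1h\la\log_{x_h}y,\log_{x_h}z\ra_{x_h}+h\,\sfd(x_h,z)\qquad\forall z\in U\cap D(\E).
\end{equation}
For small $h$ the point $x_h$ is interior to $U$, so \eqref{eq:euler}, \eqref{eq:cs} and \eqref{eq:slope} show that the slope at $x_h$ is finite. This proves the density.

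Assume now that $S:=|\partial^-\E|(y)<\infty$, and this time put $v_h:=\frac1h\log_yx_h$. Combining \eqref{eq:euler} with \eqref{eq:tan}, used first with base point $x_h$ and then with base point $y$, we get
\[
\Phi_{x_h}(z)-h\,\sfd(x_h,z)\le\frac{\sfd^2(y,z)-\sfd^2(x_h,z)}{2h}\le\la v_h,\log_yz\ra_y .
\]
Thus \eqref{eq:A} holds by lower semicontinuity. Finally, \eqref{eq:euler} with $z=y$ and \eqref{eq:back} give
\[
\frac{\sfd^2(x_h,y)}h\le\big(S+|\lambda|\sfd(x_h,y)+h\big)\sfd(x_h,y).
\]
Hence $|v_h|_y\le S+|\lambda|\sfd(x_h,y)+h$, and \eqref{eq:B} holds as well.
\end{proof}

\begin{remark}{\rm
It is pointed out in \cite[Remark 3.7]{GN21} that the optimality condition at a minimizer $x_h$ of $F_h$ does not produce an element of $-\partial^-\E(x_h)$. Step 4 gets around this by reading the geodesic between $y$ and $x_h$ at its other endpoint. Minimizers of $F_h$ on $U$ satisfy \eqref{eq:eke}. So for them too, if $y\in D(|\partial^-\E|)$, the vectors $\frac1h\log_yx_h$ converge to the element of minimal norm in $-\partial^-\E(y)$. This is the counterpart of the convergence of the Yosida approximations in Hilbert spaces \cite{Brezis73}.
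}\fr\end{remark}

\begin{thebibliography}{99}

\bibitem{AKP19} S.~Alexander, V.~Kapovitch and A.~Petrunin, \emph{Alexandrov geometry: foundations}, arXiv:1903.08539.

\bibitem{AGS08} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{Brezis73} H.~Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{BH99} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, Berlin, 1999.

\bibitem{CKK19} P.~Chaipunya, F.~Kohsaka and P.~Kumam, \emph{Monotone vector fields and generation of nonexpansive semigroups in complete CAT(0) spaces}, arXiv:1906.05984.

\bibitem{Ekeland74} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.

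\bibitem{FNS06} K.~Fujiwara, K.~Nagano and T.~Shioya, \emph{Fixed point sets of parabolic isometries of CAT(0)-spaces}, arXiv:math/0408347.

\bibitem{GN21} N.~Gigli and F.~Nobili, \emph{A differential perspective on gradient flows on $\Cat\kappa$-spaces and applications}, J. Geom. Anal. 31 (2021), 11780--11818. Statement numbers refer to arXiv:2012.12952.

\bibitem{Jost98} J.~Jost, \emph{Nonlinear Dirichlet forms}, in: New directions in Dirichlet forms, AMS/IP Stud. Adv. Math. 8, Amer. Math. Soc., Providence, 1998, 1--47.

\bibitem{Laschos26} V.~Laschos, \emph{Splitting the squared distance: EVI gradient flows beyond one-sided curvature}, arXiv:2612.09936.

\bibitem{LSSW26} F.-H.~Lin, A.~Segatti, Y.~Sire and C.~Wang, \emph{Heat flow of harmonic maps into CAT(0)-spaces}, arXiv:2601.18046.

\bibitem{Lyt05} A.~Lytchak, \emph{Open map theorem for metric spaces}, St. Petersburg Math. J. 17 (2006), 477--491.

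\bibitem{Mayer98} U.~F.~Mayer, \emph{Gradient flows on nonpositively curved metric spaces and harmonic maps}, Comm. Anal. Geom. 6 (1998), 199--253.

\bibitem{MS20} M.~Muratori and G.~Savar\'e, \emph{Gradient flows and Evolution Variational Inequalities in metric spaces. I: Structural properties}, J. Funct. Anal. 278 (2020), 108347.

\bibitem{OP17} S.~Ohta and M.~P\'alfia, \emph{Gradient flows and a Trotter--Kato formula of semi-convex functions on CAT(1)-spaces}, Amer. J. Math. 139 (2017), 937--965.

\bibitem{PP95} G.~Perelman and A.~Petrunin, \emph{Quasigeodesics and gradient curves in Alexandrov spaces}, preprint, 1995.

\end{thebibliography}

\end{document}
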